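\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\dfan}{\mathcal S}
\newcommand{\wt}{\omega}
\newcommand{\up}{\mathcal D^{\uparrow}}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\tT}{\widetilde T}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\twt}{\widetilde\omega}
\newcommand{\tsigma}{\widetilde\sigma}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\xvert}{\mathbf{vert}}
\newcommand{\xray}{\mathbf{ray}}
\newcommand{\gquot}{/\!\!/}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
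\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title[Upgrading and Downgrading over an Arbitrary Base]{Upgrading and Downgrading Torus Actions over an Arbitrary Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N. Ilten and R. Vollmert showed how to upgrade an invariant p-divisor to a p-divisor for a larger torus, provided that it lives on a variety given by a contraction-free divisorial fan over a smooth base. They reversed this procedure in complexity one. We prove the upgrade theorem for arbitrary divisorial fans over normal bases and determine its image: a p-divisor is an upgrade if and only if the faces of its coefficients satisfy a finite combinatorial condition. Every p-divisor satisfies this condition after a unique minimal blowup of its base, which we construct. This solves the downgrading problem in every complexity. As an application, we identify the morphism from an iterated Chow quotient to the Chow quotient, and show that every birational morphism of normal projective varieties arises in this way.
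\end{abstract}
\maketitle

\section*{Introduction}
A \emph{$T$-variety} is a normal variety on which an algebraic torus $T$ acts effectively, and its \emph{complexity} is the codimension of a general orbit. By the work of K. Altmann and J. Hausen \cite{AH}, an affine $T$-variety is encoded by a \emph{p-divisor}, a divisor with polyhedral coefficients on a model of the orbit space. Together with H. S\"u\ss{}, they described non-affine $T$-varieties by collections of p-divisors called \emph{divisorial fans} \cite{AHS}.

If a product $\tT=T\times T'$ acts on an affine variety $X$, there are thus two ways to describe $X$ over a model $Z$ of the orbit space. We may use a single p-divisor $\E$ on $Z$. Or we may use a divisorial fan $\dfan$ on $Z$ together with an invariant p-divisor $\D$ on the $T'$-variety $X(\dfan)$. In \cite{IV}, N. Ilten and R. Vollmert call the passage from $(\dfan,\D)$ to $\E$ \emph{upgrading}, and the opposite passage \emph{downgrading}. Their main theorem \cite[Theorem 2.2]{IV} gives a formula for $\E$ and shows that it is a p-divisor if $Z$ is smooth and $\dfan$ is contraction-free. They carry out the downgrade when $Z$ is a curve \cite[Theorem 5.2]{IV}, extending the toric case \cite[Section 11]{AH}. They also show that already for $Z=\mathbb A^2$ there may be no pair $(\dfan,\D)$ at all \cite[Example 5.4]{IV}. More recently, P. Dighe and V. M. Mallick \cite{DM} used invariant theory to construct an invariant $\D$ on some $T'$-variety in any complexity, as suggested in \cite[Remark 2.8]{IV}. This does not produce a divisorial fan, nor does it say over which $Z$ one exists.

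Our first goal is to remove both hypotheses from the upgrade theorem. Theorem \ref{thm:up} gives a p-divisor on $Z$ itself for every pair $(\dfan,\D)$, whatever the singularities of $Z$, and says exactly when the formula of \cite{IV} can be used unchanged. It rests on a descent theorem for invariant semiample divisors, see Section \ref{sec:semiample}.

Our second goal is the converse, in arbitrary complexity. A p-divisor is an upgrade if and only if it is \emph{aligned}: whenever the projections of some faces of a fiber polyhedron meet, so do the projections of the corresponding faces of each Minkowski summand. Moreover, there is an explicit normalized blowup $Z^\sharp\to Z$ such that a downgrade exists over a modification of $Z$ precisely when that modification factors through $Z^\sharp$. This is Theorem \ref{thm:down}, and Theorem \ref{thm:formula} gives formulas for $\dfan$ and $\D$. In Section \ref{sec:blowup} we show that every modification of $Z$ occurs as $Z^\sharp$. We also classify the p-divisors for which a single base serves all subtori.

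We finish with an application to Chow quotients. H. B\"aker, J. Hausen, and S. Keicher \cite[Theorem 2.8]{BHK} showed that a Chow quotient taken in two stages maps birationally onto the one taken at once. In Section \ref{sec:chow} we prove that this map is $Z^\sharp\to Z$.

Our main tool is the evaluation of polyhedral divisors at arbitrary valuations, which we take from \cite[Section 7]{AHS}. Intersections of projected faces go back to the toric Chow quotients of \cite{KSZ}, and their behavior under successive projections is the subject of \cite{BS}. Statement numbers in \cite{IV} and \cite{BHK} refer to the arXiv versions.

\section{$T$-Varieties and Invariant Valuations}\label{sec:val}
We work over an algebraically closed field $\KK$ of characteristic zero. A \emph{modification} is a projective birational morphism of normal varieties. A variety is \emph{semiprojective} if it is projective over an affine variety; equivalently, it is quasiprojective and proper over an affine variety.

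Let $N$ and $M$ be dual lattices and $T=\Spec\KK[M]$. For a polyhedron $\Delta\subset N_\QQ$ with tailcone $\sigma$ and $m\in\wt:=\sigma^\vee$, we write $\Delta(m)=\min\pair{\Delta}{m}$, and $\Delta^m$ for the face on which this minimum is attained.

Let $Z$ be a normal variety with function field $K$. A \emph{polyhedral divisor} $\D=\sum\D_P\otimes P$ assigns to each prime divisor $P$ either a polyhedron with tailcone $\sigma$ or the empty set, with $\D_P=\sigma$ for almost all $P$. Its \emph{locus} $\loc\D$ is the complement of the $P$ with empty coefficient. On the locus we have the divisors $\D(m)=\sum\D_P(m)P$, and we set
$$
A(\D)=\bigoplus_{m\in\wt\cap M}L(\D(m))\chi^m\subset K[M],\qquad X(\D)=\Spec A(\D),
$$
where $L$ denotes global sections. We call $\D$ $\QQ$-Cartier or semiample if all $\D(m)$ are. It is a \emph{p-divisor} if it has both properties, $\loc\D$ is semiprojective, $\wt$ is full-dimensional, and $\D(m)$ is big for $m$ in the interior of $\wt$. Here big means that a multiple has a section with affine nonvanishing locus. The pullback of a p-divisor under a modification is a p-divisor with the same algebra.

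\begin{theorem}[{\cite[Theorem 3.1]{AH}, \cite[Proposition 3.3]{AHS}}]\label{thm:AH}
Let $\D$ be a p-divisor.
\begin{enumerate}
\item The algebra $A(\D)$ is normal and finitely generated, with fraction field $K(M)$.
\item For $0\ne g=f\chi^m\in A(\D)$, the principal open set $X(\D)_g$ is given by a p-divisor $\D_g$. Its locus is $\loc\D\setminus\supp(\Div f+\D(m))$, and its coefficients there are the faces $\D_P^m$.
\end{enumerate}
\end{theorem}

A \emph{divisorial fan} $\dfan$ is a finite set of p-divisors on a normal quasiprojective variety $Z$, closed under coefficientwise intersection, such that all maps $X(\C\cap\C')\to X(\C)$ are open embeddings. (In \cite{AHS} the base is even semiprojective.) The $X(\C)$ glue to a scheme $X(\dfan)$, which we always require to be separated. The coefficients of $P$ form the \emph{slice} $\dfan_P$, and the tailcones form the \emph{tailfan}. We call $\dfan$ \emph{contraction-free} if all its members have affine locus.

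By a \emph{valuation} we mean a $\QQ$-valued valuation that is trivial on $\KK$, and we allow the trivial valuation $0$. We use three standard facts. Every point of a variety is the center of a valuation. An effective $\QQ$-Cartier divisor has value zero exactly when the center lies outside its support. A dominant morphism of varieties $V\to\Spec R$ is proper if and only if every valuation of $\KK(V)$ that is nonnegative on $R$ has a center on $V$.

Let $\D$ be a $\QQ$-Cartier polyhedral divisor and $\nu$ a valuation of $K$. If $\nu$ has a center on $\loc\D$, we define a polyhedron $\D_\nu$ by $\D_\nu(m)=\nu(\D(m))$. Otherwise we put $\D_\nu=\emptyset$. Thus $\D_0=\sigma$ and $\D_{\ord_P}=\D_P$. For $v\in N_\QQ$, we extend $\nu$ to $K(M)$ by
$$
[\nu,v]\Big(\sum f_m\chi^m\Big)=\min_m\big(\nu(f_m)+\pair vm\big).
$$
For a $T$-variety $V$ with function field $K(M)$, put
$$
V_\nu=\{v\in N_\QQ\mid[\nu,v]\text{ has a center on }V\}.
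$$

\begin{rem}\label{rem:test}
Every valuation of $K(M)$ agrees with some $[\nu,v]$ on the homogeneous functions $f\chi^m$. Now $V$ is covered by invariant affine open sets on which a given invariant Cartier divisor has a homogeneous equation, by Sumihiro's theorem and \cite[Lemma 1.7]{IV}. So the two valuations have centers on the same invariant open sets and take the same values on invariant $\QQ$-Cartier divisors. The $[\nu,v]$ therefore suffice to test whether invariant open sets cover $V$, whether such a divisor is effective or zero, and whether $V$ is proper over the spectrum of a finitely generated graded subalgebra of $H^0(V,\CO_V)$.
\end{rem}

Let $A\subset K[M]$ be generated by finitely many elements $g_j=f_j\chi^{m_j}$. The set of all $v$ with $[\nu,v]\geq0$ on $A$ is the polyhedron
$$
\Pi_\nu(A)=\{v\in N_\QQ\mid\nu(f_j)+\pair v{m_j}\ge0\text{ for all }j\}.
$$

\begin{lemma}\label{lemma:lp}
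\begin{enumerate}
\item If $\Pi_\nu(A)\neq\emptyset$, its tailcone is dual to $\pos\{m_j\}$. For each $m\in\pos\{m_j\}$ there is then a monomial $f\chi^{km}$ in the $g_j$ with $k>0$ and $\nu(f)+k\,\Pi_\nu(A)(m)=0$.
\item For a sublattice $M'\subset M$, the image of $\Pi_\nu(A)$ in the dual of $M'_\QQ$ is $\Pi_\nu(A\cap K[M'])$. In particular, $\Pi_\nu(A)\ne\emptyset$ if and only if $\nu\ge0$ on $A\cap K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nonnegative integral combinations of the defining inequalities are the inequalities belonging to monomials in the $g_j$. So (1) is the duality theorem of linear programming. By Farkas' lemma, the image in (2) is cut out by the combinations whose linear part lies in $M'$.
\end{proof}

\begin{lemma}[cf. {\cite[Section 7]{AHS}}]\label{lemma:center}
For a p-divisor $\D$ we have $X(\D)_\nu=\D_\nu$. In particular, a p-divisor on $Z$ is determined by its algebra.
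\end{lemma}
\begin{proof}
We have $X(\D)_\nu=\Pi_\nu(A(\D))$. This set is nonempty if and only if $\nu\geq 0$ on the regular functions of $\loc\D$, that is, if and only if $\nu$ has a center on $\loc\D$. In that case $\nu(f)+k\D_\nu(m)\ge0$ for all $f\chi^{km}\in A(\D)$, which gives $\D_\nu\subset X(\D)_\nu$. By semiampleness, each $m\in\wt$ admits $f$ and $k>0$ for which equality holds. This gives the other inclusion.
\end{proof}

\begin{lemma}\label{lemma:open}
For each invariant open set $V\subset X(\dfan)$ there is an open set $Z_V\subset Z$ such that $V_\nu\ne\emptyset$ if and only if $\nu$ has a center on $Z_V$.
\end{lemma}
\begin{proof}
Write $V$ as a union of sets $X(\C)_g$ with $\C\in\dfan$ and $g$ homogeneous. By Theorem \ref{thm:AH} and Lemma \ref{lemma:center}, the union of the loci of the $\C_g$ has the required property.
\end{proof}

The last lemma of this section will help us to recognize p-divisors.

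\begin{lemma}\label{lemma:recognize}
\begin{enumerate}
\item The complement of a nonempty semiprojective open set $Z_1\subset Z$ is a union of prime divisors.
\item Let $\D$ be a $\QQ$-Cartier semiample polyhedral divisor with semiprojective locus. If $A(\D)$ has fraction field $K(M)$, then $\D$ is a p-divisor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z_2$ be the complement of the divisorial components of $Z\setminus Z_1$. By normality, $Z_1$ and $Z_2$ have the same ring $R$ of regular functions. As $Z_1$ is proper over $\Spec R$, it is closed in $Z_2$, so $Z_1=Z_2$.

(2) The cone $\wt$ is clearly full-dimensional. Let $m$ be an interior lattice point and $f\in K^*$. Write $f=g_1/g_2$ with $g_1,g_2\in A(\D)$ homogeneous of the same degree $n$. Choose $k>0$ with $km-n\in\wt$, and then $l>0$ and $0\ne h\in A(\D)$ of degree $l(km-n)$. Then $f=g_1g_2^{l-1}h/(g_2^lh)$ is a ratio of sections of $lk\D(m)$. Hence a multiple of $\D(m)$ maps $\loc\D$ properly and birationally onto a closed subvariety of a projective space over $H^0(\loc\D,\CO)$. Take a hypersurface section of the image containing all points over which this map is not an isomorphism. Its preimage has affine complement.
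\end{proof}

\section{Upgrading a Torus Action}\label{sec:up}
From now on $\tT=T\times T'$, with lattices $\tN=N\oplus N'$ and $\tM=M\oplus M'$ and projections $\pi\colon\tN\to N'$ and $\pr\colon\tM\to M$. For $\Delta\subset\tN_\QQ$ and $v\in N'_\QQ$ we write
$$
\Delta|_v=\{w\in N_\QQ\mid(w,v)\in\Delta\}.
$$

Let $Y=X(\dfan)$ be a $T'$-variety, with $\dfan$ any divisorial fan on $Z$. Let $\D$ be a p-divisor on $Y$ with tailcone $\sigma\subset N_\QQ$. We assume that $\D$ is \emph{invariant}, meaning that every prime divisor with coefficient different from $\sigma$ is $T'$-invariant. Then $A(\D)$ is a graded subalgebra of $K[\tM]$. For \emph{every} ray $\rho$ of the tailfan, with primitive generator $v_\rho$, and \emph{every} vertex $v$ of a slice $\dfan_P$, put
$$
\Delta_\rho=\D_{[0,v_\rho]},\qquad\Delta_{P,v}=\D_{[\ord_P,v]}.
$$
These polyhedra are read off from $\D$ as follows. By \cite[Section 3]{PS}, the invariant prime divisors $D_\rho$ and $D_{P,v}$ of $Y$ are indexed by certain sets of rays $\xray(\dfan)$ and vertices $\xvert_P(\dfan)$. Their valuations are $[0,v_\rho]$ and $\mu(v)[\ord_P,v]$, where $\mu(v)$ is the least positive integer with $\mu(v)v\in N'$. Thus
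$$
\D=\sum_{\rho\in\xray(\dfan)}\Delta_\rho\otimes D_\rho+\sum_{P}\sum_{v\in\xvert_P(\dfan)}\Delta_{P,v}\otimes\mu(v)D_{P,v}.
$$
If $\dfan$ is contraction-free, all rays and vertices occur in this sum. In general, the remaining polyhedra come from local equations. If $k\D(u)=\Div(f\chi^{u'})$ near the center of $[\ord_P,v]$, then $k\Delta_{P,v}(u)=\ord_Pf+\pair v{u'}$, and similarly for rays.

We define the \emph{upgrade} $\up=\sum\up_P\otimes P$ by
\begin{equation}\label{eq:up}
\begin{aligned}
\tsigma&=\pos\Big((\sigma\times\{0\})\cup\bigcup_\rho\Delta_\rho\times\{v_\rho\}\Big),\\
\up_P&=\conv\Big(\bigcup_v\Delta_{P,v}\times\{v\}\Big)+\tsigma.
\end{aligned}
\end{equation}
The polyhedral divisor $\tD$ of \cite[Proposition 2.1]{IV} is given by the same formulas, with $\rho$ and $v$ restricted to $\xray(\dfan)$ and $\xvert_P(\dfan)$.

\begin{theorem}\label{thm:up}
Let $\dfan$ be any divisorial fan on $Z$ and $\D$ any invariant p-divisor on $X(\dfan)$.
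\begin{enumerate}
\item The upgrade $\up$ is a p-divisor on $Z$ with $A(\up)=A(\D)$. In particular, $X(\up)=X(\D)$ as $\tT$-varieties, with weight cone $\tsigma^\vee$.
\item We have $\up_\nu|_v=\D_{[\nu,v]}$ for all valuations $\nu$ of $K$ and all $v\in N'_\QQ$.
\item The polyhedral divisor $\tD$ is a p-divisor if and only if $\tD=\up$. This happens if and only if $\pi$ maps every vertex of every $\up_P$ into $\xvert_P(\dfan)$, and every ray of $\tsigma$ to $0$ or to a member of $\xray(\dfan)$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:upproof}.

\begin{rem}
In \cite[Remark 2.3]{IV}, a general pair is handled by resolving $Z$ and passing to a contraction-free model, so the result lives on the resolution. Formula \eqref{eq:up} has the second step built in, and the theorem says that the first step is never needed. Keeping the base fixed is what makes the converse in Theorem \ref{thm:down} possible, since the optimal base found there is often singular.
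\end{rem}

\begin{rem}
Invariance of $\D$ is only a normalization. Suppose that $\tT$ acts on $X(\D)$, extending the $T$-action and inducing the given $T'$-action on $\KK(Y)$. We may choose the functions $\chi^u$ homogeneous of degree $(u,0)$, which changes $\D$ by a principal polyhedral divisor. Then $\D$ and its $T'$-translates have the same algebra, so they are equal by Lemma \ref{lemma:center}.
\end{rem}

\begin{rem}
The theorem also upgrades non-affine varieties. Let $\Xi$ be a divisorial fan on $Y$ with invariant members. Centers on $X(\Xi)$ are unique, so Lemma \ref{lemma:center} shows that upgrading commutes with the intersections in $\Xi$. The upgrades therefore form a divisorial fan on $Z$ for $X(\Xi)$.
\end{rem}

\section{Invariant Semiample Divisors}\label{sec:semiample}
\subsection{Descent to the Base}
For contraction-free $\dfan$ on a smooth base, the semiampleness in the next theorem is \cite[Theorem 3.16]{IV}. Over a singular base one must also prove that the divisor is $\QQ$-Cartier. We will need its value at all valuations, and not only at the prime divisors of $Z$.

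\begin{theorem}\label{thm:descent}
Let $U$ be a nonempty invariant semiprojective open subset of the $T'$-variety $X(\dfan)$. Then $Z_U$ is semiprojective. Let $D$ be an invariant semiample $\QQ$-Cartier divisor on $U$, let $u'\in M'_\QQ$, and suppose that
$$
\psi(\nu)=\inf_{v\in U_\nu}\big([\nu,v](D)+\pair v{u'}\big)
$$
is finite for some $\nu$ with center on $Z_U$. Then there is a semiample $\QQ$-Cartier divisor $\Psi^D(u')$ on $Z_U$ with $\nu(\Psi^D(u'))=\psi(\nu)$ for all $\nu$ with center on $Z_U$.
\end{theorem}
\begin{proof}
The graded algebra $B=H^0(U,\CO_U)$ is finitely generated and $U\to\Spec B$ is proper. Hence $U_\nu=\Pi_\nu(B)$. By Lemmas \ref{lemma:lp} and \ref{lemma:open}, a valuation has a center on $Z_U$ if and only if it is nonnegative on $B\cap K$. Thus $B\cap K$ consists of regular functions on $Z_U$, and $Z_U\to\Spec(B\cap K)$ is proper. Being quasiprojective, $Z_U$ is semiprojective.

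After multiplying $D$ and $u'$ by a positive integer, we may assume that $D$ is Cartier and generated by finitely many homogeneous sections $s_i$. Then $[\nu,v](D)=-\min_i[\nu,v](s_i)$ for $v\in U_\nu$. Let $R\subset K[\ZZ\oplus M']$ be the algebra generated by $B$ and the $s_i\chi^{(1,0)}$. We get
$$
\Pi_\nu(R)=\{(t,v)\mid v\in U_\nu,\ t\ge[\nu,v](D)\}.
$$
So $\psi(\nu)$ is the infimum of $(1,u')$ on $\Pi_\nu(R)$. The tailcone of this polyhedron does not depend on $\nu$. Hence the infimum is finite and attained for all $\nu$ with center on $Z_U$.

Fix $z\in Z_U$ and a valuation $\nu_z$ with center $z$. Lemma \ref{lemma:lp} provides $k>0$ and a section $s=f\chi^{ku'}\in L(kD)$ with $\nu_z(f)+k\psi(\nu_z)=0$. Let $V=U\setminus\supp(\Div s+kD)$. For every $\nu$ with center on $Z_U$ we have
$$
\nu(f)+k\psi(\nu)=\min_{v\in U_\nu}\,[\nu,v](\Div s+kD)\ge0.
$$
Equality holds if and only if $V_\nu\neq\emptyset$. By Lemma \ref{lemma:open}, this means that $\nu$ has a center on $Z_V$. In particular, $Z_V$ is an open neighborhood of $z$.

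Put $\Psi^D(u')=\sum\psi(\ord_P)P$. We have shown that $\Div f+k\Psi^D(u')$ is nonnegative on $Z_U$ and zero on $Z_V$. Finitely many sets $Z_V$ cover $Z_U$, so $\Psi^D(u')$ has finite support and is $\QQ$-Cartier and semiample. If $\nu$ has a center on $Z_V$, then $\nu(\Psi^D(u'))=-\nu(f)/k=\psi(\nu)$.
\end{proof}

By Remark \ref{rem:test}, for $k>0$ with $ku'\in M'$ we have
\begin{equation}\label{eq:sections}
f\chi^{ku'}\in L(kD)\iff f\in L(k\Psi^D(u')).
\end{equation}

\subsection{Proof of the Upgrade Theorem}\label{sec:upproof}
\begin{proof}[Proof of Theorem \ref{thm:up}]
Let $A=A(\D)$, $X=\Spec A$ and $U=\loc\D$. Regard $X$ as a $\tT$-variety, with weight cone $\twt$. Since $[[\nu,v],w]=[\nu,(w,v)]$, Lemma \ref{lemma:center} applied to $\D$ gives
\begin{equation}\label{eq:slices}
X_\nu|_v=\D_{[\nu,v]}.
\end{equation}
Thus $\pi(X_\nu)=U_\nu$, and the polyhedron $X_\nu=\Pi_\nu(A)$ is nonempty exactly when $\nu$ has a center on $Z_U$. Its tailcone is then $X_0=\twt^\vee$.

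Define $\E=\sum X_{\ord_P}\otimes P$. Almost all coefficients equal $X_0$, as one sees from a finite set of generators of $A$. By Theorem \ref{thm:descent} and Lemma \ref{lemma:recognize}(1), the locus of $\E$ is the semiprojective variety $Z_U$. For $(u,u')\in\twt$ and $\nu$ with center on $Z_U$, \eqref{eq:slices} gives
$$
X_\nu(u,u')=\min_{v\in U_\nu}\big([\nu,v](\D(u))+\pair v{u'}\big)=\nu\big(\Psi^{\D(u)}(u')\big).
$$
Hence $\E(u,u')=\Psi^{\D(u)}(u')$ is $\QQ$-Cartier and semiample, and $\E_\nu=X_\nu$ for all $\nu$. Since $X$ is normal, a homogeneous function $g$ lies in $A$ if and only if $[\nu,x](g)\ge0$ for all $\nu$ and all $x\in X_\nu$. As $X_\nu=\E_\nu$, this says that $g\in A(\E)$. So $A(\E)=A$, and $\E$ is a p-divisor by Lemma \ref{lemma:recognize}(2).

For (1) and (2) it remains to show that $\E=\up$. Let $\nu$ be $0$ or $\ord_P$, and let $(w,v)\in X_\nu$. The center of $[\nu,v]$ lies in $U\cap X(\C)$ for some $\C\in\dfan$. Let $F$ be the face of $\C_\nu$ containing $v$ in its relative interior. Given $u\in\sigma^\vee$, choose a neighborhood $X(\C)_g\subset U$ of the center, with $g$ homogeneous, on which a multiple of $\D(u)$ has a homogeneous equation. The affine function $[\nu,\cdot\,](g)$ is nonnegative on $\C_\nu$ and zero at $v$, so it vanishes on $F$. Thus $[\nu,v']$ has a center on $X(\C)_g$ for all $v'\in F$, and $[\nu,\cdot\,](\D(u))$ is affine on $F$. It follows that
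$$
X_\nu|_v=\tfrac12\big(X_\nu|_{v_1}+X_\nu|_{v_2}\big)\qquad\text{whenever }v=\tfrac12(v_1+v_2)\text{ with }v_1,v_2\in F.
$$
Therefore every vertex of $\E_P$ lies over a vertex of $\dfan_P$, and every ray of $X_0$ lies over $0$ or over a ray of the tailfan. As $X_0$ is pointed, \eqref{eq:slices} now gives $X_0=\tsigma$ and $\E_P=\up_P$.

For (3), we have $A(\tD)=A$ by the first part of \cite[Theorem 2.2]{IV}, which has no hypotheses on $\dfan$ or $Z$. If $\tD$ is a p-divisor, it thus equals $\up$ by Lemma \ref{lemma:center}. Finally, restricting the unions in \eqref{eq:up} leaves the result unchanged if and only if no ray of $\tsigma$ and no vertex of any $\up_P$ is lost.
\end{proof}

We will also need the following converse.

\begin{prop}\label{prop:converse}
Let $\E$ be a p-divisor on $Z$ with coefficients in $\tN_\QQ$, and $Y$ a quasiprojective $T'$-variety with function field $K(M')$. Let $\D$ be an invariant $\QQ$-Cartier polyhedral divisor with locus $Y$ such that $\D_{[\nu,v]}=\E_\nu|_v$ for all $\nu$ and $v$. Then $\D$ is a p-divisor and $A(\D)=A(\E)$.
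\end{prop}
\begin{proof}
By Remark \ref{rem:test}, a homogeneous $g\in K[\tM]$ lies in either algebra if and only if $[\nu,x](g)\geq0$ for all $\nu$ and all $x\in\E_\nu$. So the two algebras are equal; call them $A$. Lemmas \ref{lemma:lp}(2) and \ref{lemma:center} give $Y_\nu=\pi(\E_\nu)=\Pi_\nu(A^T)$. Hence $Y\to\Spec A^T$ is proper, and $Y$ is semiprojective.

Let $v\in Y_\nu$. View $A$ as an $M$-graded subalgebra of $\KK(Y)[M]$, with $\tM$-homogeneous generators. Then $\Pi_{[\nu,v]}(A)=\E_\nu|_v=\D_{[\nu,v]}$. By Lemma \ref{lemma:lp}(1), a multiple of any given $\D(u)$ has a $T'$-homogeneous section which does not vanish at the center of $[\nu,v]$. By Remark \ref{rem:test}, the nonvanishing loci of these sections cover $Y$. So $\D$ is semiample, and Lemma \ref{lemma:recognize}(2) applies.
\end{proof}

\section{Aligned p-Divisors}\label{sec:aligned}
In this section we prepare the convex geometry needed for downgrading. Let $\E$ be a p-divisor with locus $Z$, tailcone $\tsigma\subset\tN_\QQ$ and weight cone $\twt=\tsigma^\vee$. Put $\wt=\pr(\twt)$. Fix a fan $\Lambda$ which subdivides $\twt$ into pointed cones on which $\E$ is linear.

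By a \emph{tuple} we mean a finite sequence $\bm=(m_1,\dots,m_r)$ of elements $m_i=(u_i,u_i')\in\twt$. Its \emph{type} is $(u_1,\dots,u_r;\sum u_i')$. For a polyhedron $\Delta$ with tailcone $\tsigma$ we set
$$
\E(\bm)=\sum_i\E(m_i),\qquad\Delta(\bm)=\sum_i\Delta(m_i),\qquad\Delta[\bm]=\bigcap_i\pi(\Delta^{m_i}).
$$
The \emph{fiber polyhedron} at a point $z\in Z$ is $\E_z=\sum_{P\ni z}\E_P$.

\begin{definition}\label{def:aligned}
The p-divisor $\E$ is \emph{aligned} for the subtorus $T$ if for all points $z\in Z$ and all tuples $\bm$,
\begin{equation}\label{eq:aligned}
\E_z[\bm]\ne\emptyset\quad\Longrightarrow\quad\E_P[\bm]\ne\emptyset\ \text{ for all prime divisors }P\ni z.
\end{equation}
\end{definition}

This is a finite condition: there are finitely many fiber polyhedra, and the face $\E_z^m$ determines the faces $\E_P^m$. By Helly's theorem, it suffices to test tuples of length at most $\dim T'+1$. The condition does not depend on the splitting of $\tT$, and it always holds if $Z$ is a curve.

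\begin{lemma}\label{lemma:dual}
Let $\Delta$ be a polyhedron with tailcone $\tsigma$.
\begin{enumerate}
\item For $u\in\wt$ and $v\in\pi(\Delta)$,
$$\Delta|_v(u)=\max_{(u,u')\in\twt}\big(\Delta(u,u')-\pair v{u'}\big),$$
and $u'$ attains the maximum if and only if $v\in\pi(\Delta^{(u,u')})$.
\item For $\bu\in\wt^r$ and $u'\in M'_\QQ$,
$$
\sup_{\bm\text{ of type }(\bu;u')}\Delta(\bm)=\inf_{v\in\pi(\Delta)}\Big(\sum_i\Delta|_v(u_i)+\pair v{u'}\Big).
$$
If there is a tuple of this type, both sides are attained, and $\bm$ attains the supremum if and only if $\Delta[\bm]\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both equalities are linear programming duality. In (1) we minimize $\pair wu$ over $(w,v_1)\in\Delta$ subject to $v_1=v$, with Lagrange multiplier $u'$. In (2) we minimize $\sum\pair{w_i}{u_i}+\pair v{u'}$ over $(w_i,v_i)\in\Delta$ and $v\in N'_\QQ$ subject to $v_i=v$, with multipliers $u_i'$. The number
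$$\Delta|_v(u_i)+\pair v{u_i'}-\Delta(m_i)$$
is nonnegative, and it vanishes exactly when $v\in\pi(\Delta^{m_i})$. The two objective functions in (2) differ by the sum of these numbers. This proves the remaining claims.
\end{proof}

The tuples of a given type $\kappa$ form a polyhedron. The products of cones of $\Lambda$ subdivide it into pointed polyhedra on which $\bm\mapsto\E(\bm)$ is affine. We call the vertices $\bn_1,\dots,\bn_a$ of this subdivision the \emph{basic} tuples of type $\kappa$. For $\Delta=\E_\nu$ or $\Delta=\E_z$, the supremum in Lemma \ref{lemma:dual}(2) is attained at a basic tuple. Choose $k>0$ such that all $k\E(\bn_j)$ are Cartier, and define the fractional ideal
$$
\J_\kappa=\sum_j\CO_Z(k\E(\bn_j))\subset K.
$$

\begin{lemma}\label{lemma:type}
For a type $\kappa$, the following are equivalent.
\begin{enumerate}
\item[(a)] The implication \eqref{eq:aligned} holds for all $z$ and all $\bm$ of type $\kappa$.
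\item[(b)] The fractional ideal $\J_\kappa$ is invertible.
\item[(c)] There is a $\QQ$-Cartier divisor $F_\kappa$ with $\nu(F_\kappa)=\max_{\bm\text{ of type }\kappa}\E_\nu(\bm)$ for all $\nu$ with center on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compare each statement with
\begin{enumerate}
\item[(d)] Near each point $z$, one of the divisors $\E(\bn_j)$ is greater than or equal to all the others.
\end{enumerate}
Nakayama's lemma shows that (b) and (d) are equivalent. If (d) holds, the local maxima glue to a divisor as in (c). If (c) holds, all $F_\kappa-\E(\bn_j)$ are effective, and a valuation with center $z$ vanishes on one of them. That divisor is zero near $z$, which gives (d).

Assume (a), and let $\bn_j$ maximize $\E_z(\cdot)$ among tuples of type $\kappa$. By Lemma \ref{lemma:dual}(2), it also maximizes $\E_P(\cdot)$ for every $P\ni z$, which gives (d). Conversely, let $\E(\bn_j)$ be maximal near $z$ and suppose $\E_z[\bm]\ne\emptyset$. Then $\E_P(\bm)\le\E_P(\bn_j)$ for all $P\ni z$, while $\E_z(\bm)\ge\E_z(\bn_j)$. So all these inequalities are equalities, and $\E_P[\bm]\ne\emptyset$.
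\end{proof}

The next lemma will reduce us to finitely many types. Let $\Sigma$ be a fan with convex support $C$, and let $p$ be a linear map. A fan $\Gamma$ of pointed cones with support $p(C)$ is \emph{adapted} to $\Sigma$ if the image of each cone of $\Sigma$ is a union of cones of $\Gamma$. Such a fan can be cut out by finitely many hyperplanes.

\begin{lemma}\label{lemma:linear}
Let $\phi\colon C\to\QQ$ be concave, linear on the cones of $\Sigma$, and bounded above on the fibers of $p$. Then $\phi'(x)=\max\{\phi(c)\mid p(c)=x\}$ is linear on the cones of any adapted fan $\Gamma$.
\end{lemma}
\begin{proof}
Take $x$ in the relative interior of $\gamma\in\Gamma$, and a maximizer $c$ over $x$, lying in the relative interior of $\lambda\in\Sigma$. Since $\phi'$ is concave and piecewise linear, there is a linear function $\ell\ge\phi'$ with $\ell(x)=\phi'(x)$. On $\lambda$, the function $\ell\circ p-\phi$ is linear, nonnegative, and zero at $c$. It therefore vanishes on $\lambda$. So $\phi'=\ell$ on $p(\lambda)$, which contains $\gamma$.
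\end{proof}

\section{Downgrading a Torus Action}\label{sec:down}
We keep the notation of Section \ref{sec:aligned}, and first construct the base of the downgrade. Choose a fan $\Gamma$ on $\wt=\pr(\twt)$ adapted to $\Lambda$. Let $\bu=(u_1,\dots,u_r)$ consist of generators of its rays together with one interior point of $\wt$. Consider the cone
$$
C=\{(t,\bm)\in\QQ_{\ge0}\times\twt^r\mid\pr(m_i)=tu_i\text{ for all }i\},
$$
subdivided by the products of cones of $\Lambda$. Let $\Omega\subset\QQ\oplus M'_\QQ$ be its image under $(t,\bm)\mapsto(t,\sum u_i')$. The cone $\Omega$ is full-dimensional, because one $u_i$ is an interior point. Choose an adapted fan on $\Omega$, with ray generators $(t_j,x_j)$, and put $\kappa_j=(t_j\bu;x_j)$. We define
$$
Z^\sharp=\text{the normalized blowup of $Z$ in }\prod_j\J_{\kappa_j}.
$$

\begin{theorem}\label{thm:down}
Let $\E$ be a p-divisor with locus $Z$, and let $T\subset\tT$ be any subtorus. For a modification $\varphi\colon Z'\to Z$, the following are equivalent.
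\begin{enumerate}
\item There are a divisorial fan $\dfan$ on $Z'$ and an invariant p-divisor $\D$ on $X(\dfan)$ with $A(\D)=A(\E)$, or equivalently with $\up=\varphi^*\E$.
\item The p-divisor $\varphi^*\E$ is aligned.
\item The morphism $\varphi$ factors through $Z^\sharp$.
\end{enumerate}
In particular, $Z^\sharp$ is independent of all choices, and $\E$ itself is an upgrade if and only if it is aligned.
\end{theorem}

The existence statement comes with formulas. Let $\mathcal B$ be the finite set of tuples $\bm$ such that each $m_i$ is a vertex of $\lambda\cap\pr^{-1}(u_i)$ for some $\lambda\in\Lambda$.

\begin{theorem}\label{thm:formula}
Suppose that all $\J_{\kappa_j}$ are invertible. Cover $Z$ by finitely many affine open sets $Z_\alpha$ on which a multiple of each $\E(\bm)$, $\bm\in\mathcal B$, is principal. Then the polyhedral divisors
$$
\C^{\bm,\alpha}=\sum_{P\cap Z_\alpha\ne\emptyset}\E_P[\bm]\otimes P\ +\ \emptyset\otimes(Z\setminus Z_\alpha),\qquad\bm\in\mathcal B,
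$$
and their intersections form a contraction-free divisorial fan $\dfan$ on $Z$. The variety $X(\dfan)$ is semiprojective, and
$$
\D=\sum_\rho\tsigma|_{v_\rho}\otimes D_\rho+\sum_{P,v}\E_P|_v\otimes\mu(v)D_{P,v}
$$
is an invariant p-divisor on it with $A(\D)=A(\E)$.
\end{theorem}

When $Z$ is a curve the hypothesis is automatic, and we recover \cite[Theorem 5.2]{IV}.

\begin{proof}
\emph{Step 1: the variety.} By Lemma \ref{lemma:type}, the divisors $F_{\kappa_j}$ exist. Apply Lemma \ref{lemma:linear} to the functions $(t,\bm)\mapsto\E_\nu(\bm)$ on $C$. It shows that $\F(t,u'):=F_{(t\bu;u')}$ exists for every $(t,u')\in\Omega$, as a linear combination of the $F_{\kappa_j}$. So $\F$ is a $\QQ$-Cartier polyhedral divisor on $Z$ with tailcone $\Omega^\vee$. By Lemma \ref{lemma:dual}(2),
$$
\F_\nu=\{(s,v)\mid v\in\pi(\E_\nu),\ s\ge H_\nu(v)\},\qquad\text{where }H_\nu(v)=\sum_i\E_\nu|_v(u_i).
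$$
The restriction of $\F$ to any affine open set is a p-divisor. Let
$$
q\colon Y=\Proj_Z\bigoplus_{(t,u')\in\Omega\cap(\ZZ\oplus M')}\CO_Z(\F(t,u'))\chi^{(t,u')}\longrightarrow Z,
$$
where $\Proj$ is taken for the grading by $t$. This variety is projective over a variety that is affine over $Z$, so it is quasiprojective.

\emph{Step 2: the divisorial fan.} Let $Z_1\subset Z$ be affine and open, and let $g\in A(\F|_{Z_1})$ be homogeneous of degree $(t,u')$ with $t>0$. The corresponding affine charts $Y_g$ cover $Y$. By Theorem \ref{thm:AH}(2), we have $Y_g=X(\C^g)$, where $\C^g=(\F|_{Z_1})_g(0,\cdot\,)$. This polyhedral divisor is $\QQ$-Cartier and has affine locus. Its weight cone $(\Omega+\QQ(t,u'))\cap M'_\QQ$ is full-dimensional. Hence $\C^g$ is a p-divisor, and $Y$ is a $T'$-variety with function field $K(M')$. For $\nu$ with center on $Z_1$, Lemma \ref{lemma:center} gives
\begin{equation}\label{eq:chart}
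(Y_g)_\nu=\C^g_\nu=\{v\mid[\nu,(s,v)](g)=0\text{ for some }(s,v)\in\F_\nu\}.
\end{equation}
In particular, $Y_\nu\subset\pi(\E_\nu)$. The intersection of two charts $Y_g$ and $Y_{g'}$ is the chart $Y_{gg'}$ over the intersection of the two affine sets. Centers on $Y$ are unique, so $\C^{gg'}=\C^g\cap\C^{g'}$.

Now let $\bm\in\mathcal B$ have type $(\bu;u')$. Choose $k>0$ and $f\in K^*$ with $ku'\in M'$ and $\Div f=-k\E(\bm)$ on $Z_\alpha$. As $\F(1,u')\ge\E(\bm)$, the element $g=f\chi^{(k,ku')}$ lies in $A(\F|_{Z_\alpha})$. For $(s,v)\in\F_\nu$ we have
$$
\tfrac1k[\nu,(s,v)](g)=\big(s-H_\nu(v)\big)+\sum_i\big(\E_\nu|_v(u_i)+\pair v{u_i'}-\E_\nu(m_i)\big).
$$
All summands are nonnegative, so \eqref{eq:chart} becomes $\C^g_\nu=\E_\nu[\bm]$. Thus $\C^g=\C^{\bm,\alpha}$.

The maximum in Lemma \ref{lemma:dual}(1), for $\Delta=\E_\nu$ and $u=u_i$, is attained at a vertex of some $\lambda\cap\pr^{-1}(u_i)$. Hence the sets $\E_\nu[\bm]$ with $\bm\in\mathcal B$ cover $\pi(\E_\nu)$. It follows that $Y_\nu=\pi(\E_\nu)$ and, by Remark \ref{rem:test}, that the charts $X(\C^{\bm,\alpha})$ cover $Y$. So $\dfan$ is a contraction-free divisorial fan with $X(\dfan)=Y$.

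\emph{Step 3: the p-divisor.} On the chart $X(\C^{\bm,\alpha})$, consider the invariant $\QQ$-Cartier divisor $q^*\E(m_i)-\Div\chi^{u_i'}$. If $[\nu,v]$ has a center on this chart, then $v\in\pi(\E_\nu^{m_i})$. By Lemma \ref{lemma:dual}(1), the value of the divisor at $[\nu,v]$ is
$$\E_\nu(m_i)-\pair v{u_i'}=\E_\nu|_v(u_i).$$
This does not depend on the chart, so these divisors glue to a divisor $\D(u_i)$ on $Y$.

By Lemmas \ref{lemma:dual}(1) and \ref{lemma:linear}, every function $u\mapsto\E_\nu|_v(u)$ is linear on the cones of $\Gamma$. Taking linear combinations of the $\D(u_i)$, we therefore obtain for each $u\in\wt$ an invariant $\QQ$-Cartier divisor $\D(u)$ with $[\nu,v](\D(u))=\E_\nu|_v(u)$ for all $v\in Y_\nu$. These are the evaluations of a polyhedral divisor $\D$ with $\D_{[\nu,v]}=\E_\nu|_v$. Inserting the valuations of $D_\rho$ and $D_{P,v}$ gives the stated coefficients. Proposition \ref{prop:converse} completes the proof.
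\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:down}]
The two forms of (1) are equivalent by Theorem \ref{thm:up} and Lemma \ref{lemma:center}. For $\varphi^*\E$ we may use the same fans and types as for $\E$, and the fractional ideals become $\J_\kappa\cdot\CO_{Z'}$. Statement (3) says that these are invertible for all $\kappa=\kappa_j$. So (2) implies (3) by Lemma \ref{lemma:type}, and (3) implies (1) by Theorem \ref{thm:formula}.

Assume (1), and let $\kappa=(w_1,\dots,w_l;u')$ be the type of an arbitrary tuple. The divisor $D=\sum\D(w_i)$ is semiample on $U=\loc\D$. By Theorem \ref{thm:up}(2), we have $U_\nu=\pi(\E_\nu)$ and $[\nu,v](D)=\sum\E_\nu|_v(w_i)$. In particular, $Z'_U=Z'$. By Lemma \ref{lemma:dual}(2), the divisor $\Psi^D(u')$ of Theorem \ref{thm:descent} exists and satisfies condition (c) of Lemma \ref{lemma:type} on $Z'$. As $\kappa$ was arbitrary, $\varphi^*\E$ is aligned.
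\end{proof}

\section{The Minimal Base}\label{sec:blowup}
We now study the modification $Z^\sharp\to Z$. For a face $F=\E_z^m$ and $P\ni z$, we write $F_P=\E_P^m$.

\subsection{Subtori of Codimension One}
Let $N'=\ZZ$. For a maximal cone $\lambda\in\Lambda$ and $m$ in its interior, put $E_\lambda=\sum_P\pi(\E_P^m)P$. This is the value at $(0,1)$ of the linear extension of $\E|_\lambda$. It is therefore $\QQ$-Cartier and compatible with pullback.

\begin{prop}\label{prop:corank}
If $N'=\ZZ$, then $\E$ is aligned if and only if any two of the divisors $E_\lambda$ are comparable near each point. Hence, for divisible $k$, the variety $Z^\sharp$ is the normalized blowup of
$$\prod_{\lambda,\lambda'}\big(\CO_Z(kE_\lambda)+\CO_Z(kE_{\lambda'})\big).$$
\end{prop}
\begin{proof}
Comparability near $z$ means that for vertices $a,b$ of $\E_z$, the inequality $\pi(a)\le\pi(b)$ implies $\pi(a_P)\le\pi(b_P)$ for all $P\ni z$. Assume this. The finite endpoints of an interval $\pi(F)$ are images of vertices, and $F$ and $F_P$ have the same tailcone. So if $\pi(F)$ meets $\pi(F')$, then $\pi(F_P)$ meets $\pi(F'_P)$. By Helly's theorem, $\E$ is aligned.

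Conversely, let $\E$ be aligned. If $\pi(a)=\pi(b)$, then \eqref{eq:aligned} gives $\pi(a_P)=\pi(b_P)$. If $\pi(a)<\pi(b)$, start at $a$ and follow edges along which $\pi$ increases, until reaching a possibly unbounded edge $F$ with $\pi(b)\in\pi(F)$. Then $\pi(b_P)\in\pi(F_P)$. Along the corresponding path in $\E_P$ the function $\pi$ does not decrease, so $\pi(a_P)\le\pi(b_P)$. The last claim follows from Theorem \ref{thm:down}.
\end{proof}

\begin{ex}[Weighted blowups]\label{ex:weighted}
On $Z=\Spec\KK[x,y]$, the p-divisor
$$\E=\conv\{0,e_1\}\otimes D_x+\conv\{0,e_2\}\otimes D_y$$
describes $\mathbb A^4$, where $D_x=V(x)$ and $D_y=V(y)$. Let $\pi=(a,b)$ with $a,b$ positive and coprime. The divisors $E_\lambda$ are $0$, $aD_x$, $bD_y$ and $aD_x+bD_y$. So $Z^\sharp$ is the normalized blowup of $(x^a,y^b)$. The case $a=b=1$ is \cite[Example 5.4]{IV} in a different basis. In all other cases $Z^\sharp$ is singular, although $X$ and $Z$ are affine spaces.
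\end{ex}

\subsection{Every Modification Occurs}
\begin{theorem}\label{thm:universal}
Let $W\to Z$ be any modification of a normal semiprojective variety. Then $W=Z^\sharp$ for some p-divisor $\E$ on $Z$ and some two-dimensional subtorus $T$. We may take $\E(m)$ ample for all $m$ in the interior of $\twt$.
\end{theorem}
\begin{proof}
By \cite[Theorem II.7.17]{Har}, $W$ is the blowup of an ideal sheaf $\mathcal I$. Write $\mathcal I=\sum_{i=1}^n\CO_Z(-D_i)$, with effective divisors $D_i$ linearly equivalent to an ample Cartier divisor $H$. Let $\tN=\ZZ^n\oplus\ZZ$. For $a\in\QQ^n_{\ge0}$ put
$$
Q(a)=\{(x,s)\mid s\ge0,\ 0\le x_i\le s+a_i\text{ for all }i\},
$$
so that $Q(a)+Q(b)=Q(a+b)$. The dual of $\tsigma=Q(0)$ is $\twt=\{(c,k)\mid k+\sum\min(0,c_i)\ge0\}$. Define
$$
\E(c,k)=kH+\sum_i\min(0,c_i)D_i.
$$
This divisor is $\QQ$-linearly equivalent to a nonnegative multiple of $H$, and to a positive multiple in the interior of $\twt$. So $\E$ is a p-divisor. On any modification, its coefficient at $P$ is a translate of $Q(a^P)$, where $a_i^P=\ord_P(D_i)$. Let $\Lambda$ be cut out by the hyperplanes $c_i=0$. Let $N$ be spanned by $(\one,0)$ and $(0,1)$, where $\one=(1,\dots,1)$.

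The pairs $((c,0),(-c,1))$ with $c\geq0$ and $\sum c_i=1$ are exactly the tuples of one type $\kappa$. The basic ones have $c=e_i$ and evaluate to $H-D_i$. Thus $\J_\kappa=\mathcal I(H)$, which must be invertible on $Z^\sharp$. So $Z^\sharp$ maps to $W$.

It remains to show that the pullback of $\E$ to $W$ is aligned. Near a point $z\in W$ one of the pulled back $D_i$, say $D_1$, is smallest. Let $a=\sum_{P\ni z}a^P$, and let $b=a^P$ for one $P\ni z$. Then
$$0\le b_1\le a_1\qquad\text{and}\qquad0\le b_i-b_1\le a_i-a_1.$$
Choose $\theta\ge0$ with $b_1=\theta a_1$.

Represent a given $v\in N'_\QQ=\QQ^n/\QQ\one$ by the vector $x$ with $\min x_i=0$. Put $\beta=\max(x_i-a_i)$, so that $0\le x_i\le a_i+\beta$ for all $i$. The number $b_i+\theta\beta=(b_i-b_1)+\theta(a_1+\beta)$ is nonnegative, and it vanishes whenever $a_i+\beta$ does. We can thus choose $x_i'\in[0,b_i+\theta\beta]$ such that $x'_i=0$ if $x_i=0$, and $x_i'=b_i+\theta\beta$ if $x_i=a_i+\beta$.

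The points of $Q(a)$ over $v$ are the $(x+t\one,s)$ with $s,t\ge0$ and $s\ge t+\beta$. For each of them, $(x'+\theta t\one,\theta s)$ lies in $Q(b)$. Every defining inequality which is an equality at the first point is also an equality at the second. Hence $v\in\pi(Q(a)^m)$ implies $\pi(x',0)\in\pi(Q(b)^m)$ for all $m\in\twt$. This proves \eqref{eq:aligned}.
\end{proof}

\subsection{Varying the Subtorus}
In complexity one, the same base carries the downgrades to all subtori. In Example \ref{ex:weighted}, no modification does. There is no intermediate behavior.

\begin{theorem}\label{thm:all}
For a p-divisor $\E$ with locus $Z$, the following are equivalent.
\begin{enumerate}
\item For all $z\in Z$ and $P\ni z$, there are $x\in\tN_\QQ$ and $t\ge0$ with $\E_P=x+t\E_z+\tsigma$.
\item $\E$ has a downgrade over $Z$ to every subtorus.
\item There is one modification $\varphi\colon Z'\to Z$ over which $\E$ has a downgrade to every subtorus of codimension one.
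\end{enumerate}
\end{theorem}
\begin{proof}
Under (1) we have $\E_P^m\supset x+t\E_z^m$, so $\E$ is aligned for every subtorus. This gives (2), and (2) implies (3).

Assume (3) and fix $z$. For a bounded edge $e=[a,b]$ of $\E_z$, write $b_P-a_P=\ell_{e,P}(b-a)$ and $L_e=\sum_{P\ni z}\ell_{e,P}P$. This divisor is effective and its coefficients sum to one. It is $\QQ$-Cartier near $z$, because there the linear map $m\mapsto\sum\pair{a_P}mP$ agrees with $\E$ on a full-dimensional cone, and likewise for $b$. The graph of bounded edges of $\E_z$ is connected. So it suffices to show that $L_e$ and $L_{e'}$ are proportional for adjacent edges $e,e'$. Indeed, all $L_e$ are then equal, and (1) holds with $t=\ell_{e,P}$.

Let $z'\in\varphi^{-1}(z)$. Two weights $m,m'$ lie in a common cone of the normal fan of $\E_z$ if and only if the effective divisor $\E(m+m')-\E(m)-\E(m')$ misses $z$. Hence $(\varphi^*\E)_{z'}$ has the same normal fan as $\E_z$. Let $[a,b]$ and $[a,c]$ be its edges corresponding to $e$ and $e'$. Their divisors are positive multiples of $\varphi^*L_e$ and $\varphi^*L_{e'}$ near $z'$.

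The vectors $b-a$ and $c-a$ are linearly independent, so there is a surjection $\pi\colon\tN\to\ZZ$ with $\pi(b-a)=\pi(c-a)\ne0$. By Theorem \ref{thm:down}, $\varphi^*\E$ is aligned for the corresponding subtorus. So $\pi(b_P)=\pi(c_P)$ for all $P\ni z'$, which says that the two edges have the same divisor. Thus $\varphi^*L_e=\gamma(z')\varphi^*L_{e'}$ near $z'$, for a unique $\gamma(z')>0$.

The function $\gamma$ is locally constant on the connected fiber $\varphi^{-1}(z)$, so it is constant. Then $\varphi^*(L_e-\gamma L_{e'})$ vanishes near this fiber. Since $\varphi$ is proper, $L_e=\gamma L_{e'}$ near $z$.
\end{proof}

\section{Chow Quotients in Stages}\label{sec:chow}
Let a torus $G$ act effectively on a normal projective variety $V$, and let $V\gquot G$ be the normalized Chow quotient. Fix any ample line bundle, and consider the finitely many GIT quotients given by the linearizations of its powers. By \cite[Corollaries 2.6 and 2.7]{BHK}, $V\gquot G$ is the normalization of the closure of the set of general orbits in the product of these quotients. For a subtorus $G_0\subset G$ with quotient $T'$, the natural birational map
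\begin{equation}\label{eq:stages}
(V\gquot G_0)\gquot T'\longrightarrow V\gquot G
\end{equation}
is a morphism \cite[Theorem 2.8]{BHK}.

Write $V=\Proj A$, where $\Spec A$ is an affine $\tT$-variety, the grading comes from a subtorus $\KK^*\subset\tT$ with $\tT/\KK^*=G$, and the part of degree zero is $\KK$. Let $T\subset\tT$ be the preimage of $G_0$. The GIT quotients of $V$ by $G$ are the varieties $\Proj\bigoplus_kA_{km}$ for $m\in\twt\cap\tM$. So by \cite[Section 6]{AH}, we have $A=A(\E)$ for a p-divisor $\E$ on $Z=V\gquot G$.

\begin{theorem}\label{thm:chow}
The morphism \eqref{eq:stages} is $Z^\sharp\to Z$. In particular, it is an isomorphism if and only if $\E$ is aligned for $T$.
\end{theorem}
\begin{proof}
Put $Y_0=V\gquot G_0$ and $W=Y_0\gquot T'$. Let $Y$ and $\D$ be the downgrade over $Z^\sharp$ from Theorem \ref{thm:formula}. The variety $Y$ is projective, since $A^T=\KK$. The semiample divisors $\D(u)$ map $Y$ to the GIT quotients of $V$ by $G_0$. They thus define an equivariant birational morphism $Y\to Y_0$, and they are pullbacks of semiample divisors $\D_0(u)$ on $Y_0$.

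Let $D=\sum\D(u_i)$ and $D_0=\sum\D_0(u_i)$. Each $\D_0(u)$ is a nonnegative combination of the $\D_0(u_i)$. A curve on which $D_0$ has degree zero would therefore be contracted in every GIT quotient, which is impossible. So $D_0$ is ample.

By \eqref{eq:sections}, the GIT quotients of $Y_0$ by $T'$ belonging to $D_0$ are the varieties $\Proj\bigoplus_kL(k\Psi^D(u'))$. The divisors $\Psi^D(u')$ are semiample on $Z^\sharp$ by Theorem \ref{thm:descent}. Hence $Z^\sharp$ maps to $W$, and each $\Psi^D(u')$ is the pullback of a $\QQ$-Cartier divisor on $W$.

On the other hand, $\Psi^D(u')=F_{(\bu;u')}$ by Lemma \ref{lemma:dual}(2). Since $A^T=\KK$, the cone $\Omega$ meets $\{t=0\}$ only in the origin. We may therefore take every $\kappa_j$ of the form $(\bu;u')$. Condition (c) of Lemma \ref{lemma:type} then holds on $W$ for all $\kappa_j$, so $W$ maps to $Z^\sharp$. Both morphisms induce the identity on $K$, so they are inverse to each other.
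\end{proof}

\begin{cor}
Every birational morphism $W\to Z$ of normal projective varieties is of the form \eqref{eq:stages}, with $G_0$ one-dimensional.
\end{cor}
\begin{proof}
Take $\E$ and $T$ from the proof of Theorem \ref{thm:universal}. The primitive vector $(\one,2)\in N$ lies in the interior of $\tsigma$. It defines a nonnegative grading of $A(\E)$ with $\KK$ in degree zero. Let $V=\Proj A(\E)$, $G=\tT/\KK^*$ and $G_0=T/\KK^*$. All $\E(m)$ are semiample and some are ample, so $V\gquot G=Z$. Now apply Theorem \ref{thm:chow}.
\end{proof}

\end{document}
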